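\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thA}{Theorem 1}
\newtheorem*{thB}{Theorem 1$'$}
\newtheorem*{thC}{Theorem 1$''$}
\newtheorem*{thD}{Theorem 2}
\newtheorem*{thAfr}{Théorème 1}
\newtheorem*{thBfr}{Théorème 1$'$}
\newtheorem*{thCfr}{Théorème 1$''$}
\newtheorem*{thDfr}{Théorème 2}

\title{A Rauzy fractal equal to the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

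\begin{document}
\maketitle

\begin{abstract}
We prove that the Rauzy fractal of a standard Arnoux-Rauzy word is a compact connected set, a closed strip, or the whole plane, and that the three cases occur. In particular, the fractal that Andrieu showed to be unbounded in all directions is the plane itself. The classification extends to all alphabets and to almost every word of each subshift. We also show that the discrepancy of an Arnoux-Rauzy word is $O(\log n/\log\log n)$, and that this order is attained.
\end{abstract}

\selectlanguage{french}

\begin{abstract}
Nous montrons que le fractal de Rauzy d'un mot d'Arnoux-Rauzy standard est un compact connexe, une bande fermée ou le plan tout entier, et que les trois cas se présentent. Cette classification s'étend à tout alphabet et à presque tout mot de chaque sous-décalage. Nous établissons aussi que la discrépance est en $O(\log n/\log\log n)$, et que cet ordre est atteint.
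\end{abstract}

\section{Introduction}

Le développement en fraction continue d'un nombre irrationnel dicte la construction d'un mot infini sur deux lettres, dit sturmien \cite{Loth}. Si l'on avance d'un pas horizontal ou vertical selon la lettre lue, on trace un chemin, la \emph{ligne brisée} du mot, qui longe une droite. Une fois projetés parallèlement à cette droite, les sommets du chemin sont denses dans un segment.

Arnoux et Rauzy \cite{AR91} ont étendu cette construction à trois lettres. Leur algorithme retranche à une coordonnée la somme des autres. La suite des coordonnées choisies, ou \emph{suite directrice}, détermine un mot dit \emph{standard}, et l'on appelle mot d'Arnoux-Rauzy tout mot qui a les mêmes facteurs qu'un mot standard. Le segment est alors remplacé par une partie fermée du plan, le \emph{fractal de Rauzy}.

Ce fractal est presque toujours borné \cite{DHS13}, mais Cassaigne, Ferenczi et Zamboni \cite{CFZ00} ont découvert des exceptions. Andrieu \cite{And21} a ensuite construit un mot standard dont le fractal n'est contenu dans aucune bande. Son théorème ne dit pas quels points appartiennent à ce fractal, qui pourrait a priori être d'intérieur vide. Nous déterminons ici tous les fractals non bornés des mots standard.

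\begin{thAfr}
Sur trois lettres, le fractal de Rauzy d'un mot d'Arnoux-Rauzy standard est un compact connexe, une bande fermée ou le plan tout entier. Les trois cas se présentent.
\end{thAfr}

Le fractal du mot d'Andrieu est donc le plan. Ce résultat s'étend à $d\geq 3$ lettres, le plan devenant un hyperplan $\Delta_0$ de $\R^d$, ainsi qu'aux mots non standard.

\begin{thBfr}
Le fractal d'un mot standard est l'image réciproque d'un compact connexe de $\Delta_0/V$, pour un certain sous-espace $V$. La dimension de $V$ peut prendre toute valeur entre $0$ et $d-1$, et $V=\Delta_0$ pour une suite directrice générique au sens de Baire.
\end{thBfr}

\begin{thCfr}
Dans chaque sous-décalage d'Arnoux-Rauzy, presque tout mot a pour fractal un translaté de celui du mot standard. Tout fractal qui n'est pas contenu dans un demi-espace est égal à $\Delta_0$.
\end{thCfr}

Nous mesurons enfin la vitesse à laquelle la ligne brisée peut s'écarter de sa direction moyenne.

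\begin{thDfr}
La discrépance d'un mot d'Arnoux-Rauzy est en $O(\log n/\log\log n)$, et cet ordre est atteint. Toute vitesse négligeable devant celle-ci est génériquement dépassée, le long de sous-suites, dans toutes les directions.
\end{thDfr}

\selectlanguage{english}

\section{Introduction (short English version)}

The Rauzy fractal of an Arnoux-Rauzy word is bounded when the partial quotients are bounded \cite{BCS13}, and for almost every directive sequence \cite{DHS13}. Recent work on bounded partial quotients characterizes a stronger, uniform balance property \cite{EPS26,Bow26}. Unbounded fractals were discovered by Cassaigne, Ferenczi and Zamboni \cite{CFZ00}. To our knowledge, the strongest result on their shape is due to Andrieu: some standard Arnoux-Rauzy word has a fractal that lies in no strip \cite{And21}, and the analogous statement holds over larger alphabets \cite{AndPhD}. This leaves open whether such a fractal contains even one disc. We show that it contains everything.

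\begin{thA}
The Rauzy fractal of a standard Arnoux-Rauzy word over three letters is a compact connected set, a closed strip bounded by two distinct parallel lines, or the whole plane. The three cases occur.
\end{thA}

Connectedness was proved by Berthé, Jolivet and Siegel \cite{BJS14} for periodic directive sequences. Over $d\geq3$ letters, Arnoux-Rauzy words are also called strict episturmian words, and the fractal lies in the hyperplane $\Delta_0$ of vectors of $\R^d$ with zero sum.

\begin{thB}
Let $w_*$ be a standard Arnoux-Rauzy word over $d\geq 3$ letters. There are a linear subspace $V\subset\Delta_0$ and a compact connected set $K\subset\Delta_0/V$ such that the Rauzy fractal of $w_*$ is the preimage of $K$. Each value $\dim V\in\{0,\dots,d-1\}$ occurs. For a residual set of directive sequences, the fractal is equal to $\Delta_0$.
\end{thB}

\begin{thC}
Fix a directive sequence over $d\geq3$ letters, and consider the words that it directs.
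\begin{enumerate}[label=(\alph*),nosep]
\item The Rauzy fractal of each of them is either equal to $\Delta_0$ or contained in a half-space of $\Delta_0$. The second case holds for at least one of them.
\item For almost all of them, with respect to the unique shift-invariant probability measure, the fractal is a translate of that of the standard word.
\end{enumerate}
\end{thC}

We also find how fast the fractal can be explored. Let $\pi$ be the projection onto $\Delta_0$ along the frequency vector, let $P_n$ be the projection of the $n$-th vertex of the broken line of the standard word, and put $L(n)=\log n/\log\log n$ for $n\geq3$.

\begin{thD}
Let $d\geq3$.
\begin{enumerate}[label=(\alph*),nosep]
\item Every factor $u$ of length $n\geq3$ of an Arnoux-Rauzy word over $d$ letters satisfies $\|\pi(\ab(u))\|_\infty\leq C_d\,L(n)$, where $C_d$ depends only on $d$.
\item For some standard word and some $c>0$, we have $\max_{j\leq n}\|P_j\|_\infty\geq c\,L(n)$ for all large $n$.
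\item Let $\psi:\N\to[1,\infty)$ satisfy $\psi(n)=o(L(n))$. For a residual set of directive sequences, $\limsup_n \ell(P_n)/\psi(n)=+\infty$ for every nonzero linear form $\ell$ on $\Delta_0$.
\end{enumerate}
\end{thD}

Part (c) is a quantitative form of Andrieu's theorem. By (a), it would be false with $O$ in place of $o$.

Our proofs describe the fractal as the closure of the set of subsums of a series, whose partial sums are bounded and whose terms are square summable. Square summability comes from a quadratic form that Dynnikov, Hubert and Skripchenko \cite{DHS20} applied to integer vectors, for $d=3$, to prove the rational independence of frequencies. We apply it to real vectors, in every dimension, and conclude by a convexity argument going back to Steinitz \cite{Ste13}. Other borrowed ideas are credited where they are used.

\section{Preliminaries}

Let $A=\{1,\dots,d\}$ with $d\geq3$, and let $(e_a)_{a\in A}$ be the canonical basis of $\R^d$. For a finite word $u$, the row vector $\ab(u)\in\Z^d$ counts the occurrences of each letter. The prefix of length $n$ of a word $w$ is $p_n(w)$.

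For $i\in A$, the substitution $\sigma_i$ fixes $i$ and maps each letter $a\neq i$ to $ia$. We have $\ab(\sigma_i(u))=\ab(u)M_i$, where the matrix $M_i\in GL_d(\Z)$ replaces the $i$-th entry of a row vector with the sum of all its entries. A \emph{directive sequence} is a sequence $(i_n)_{n\geq0}\in A^\N$ in which each letter occurs infinitely often. These sequences form a dense $G_\delta$ subset $\Dcal$ of $A^\N$, so $\Dcal$ is a Baire space. Given one of them, we set
\[
g_n(a)=\sigma_{i_0}\circ\dots\circ\sigma_{i_{n-1}}(a),\qquad h_n=g_n(i_n),\qquad u_n=h_{n-1}\cdots h_1h_0,
\]
with $g_0(a)=a$ and $u_0$ empty. By definition of $\sigma_{i_n}$,
\begin{equation}\label{eq:rec}
g_{n+1}(i_n)=h_n,\qquad g_{n+1}(a)=h_n\,g_n(a)\quad\text{for }a\neq i_n.
\end{equation}
For each $a$, the words $g_n(a)$ converge to the same infinite word $w_*$, the \emph{standard Arnoux-Rauzy word}. For each $n$, the word $w_*$ is the image under $\sigma_{i_0}\circ\dots\circ\sigma_{i_{n-1}}$ of the standard word directed by $i_ni_{n+1}\cdots$. It is therefore a concatenation of \emph{blocks} $g_n(a)$. The \emph{Arnoux-Rauzy words} directed by $(i_n)$ are the infinite words with the same factors as $w_*$. They are uniformly recurrent and aperiodic, their set of factors is closed under reversal \cite{AR91,JP02}, and they have a common vector $f$ of letter frequencies \cite[Section 3]{DHS13}.

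Let $\pi:\R^d\to\Delta_0$ be the projection along $f$. The \emph{Rauzy fractal} $\Rcal(w)$ of such a word $w$ is the closure of $\{\pi(\ab(p_n(w))):n\in\N\}$. We write $P_n=\pi(\ab(p_n(w_*)))$ and
\[
x_n(a)=\pi(\ab(g_n(a))),\qquad v_n=\pi(\ab(h_n))=x_n(i_n),\qquad S_n=v_0+\dots+v_{n-1}.
\]
If $f_n$ is the frequency vector of the standard word directed by $i_ni_{n+1}\cdots$, then $f$ is proportional to $\sum_a f_n(a)\,\ab(g_n(a))$. Hence
\begin{equation}\label{eq:bary}
\sum_{a\in A}f_n(a)\,x_n(a)=0,\qquad\text{where } f_n(a)\geq0\text{ and }\sum_{a\in A}f_n(a)=1.
\end{equation}

A \emph{form} is a linear form on $\Delta_0$. For a form $\ell$, we put $D_n(\ell)=\max_a\ell(x_n(a))-\min_a\ell(x_n(a))$. We write $t^+=\max(t,0)$. A \emph{subsum} of a sequence $(z_n)$ is a sum $\sum_{n\in I}z_n$ over a finite, possibly empty, set $I$.

Finally, \eqref{eq:rec} gives a crude bound on lengths. If $i_0\cdots i_{n-1}$ is a product of powers of letters, with exponents $m_1,\dots,m_r$, then
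\begin{equation}\label{eq:length}
|u_n|\leq n\max_a|g_n(a)|\leq n\,(m_1+1)\cdots(m_r+1).
\end{equation}

\section{Results}

\begin{lemma}\label{lem:series}
For every directive sequence and every form $\ell$, the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item The word $u_n$ is a prefix of $w_*$, and every proper prefix of a block $g_n(a)$ is a prefix of $u_n$. The abelianized prefixes of $u_n$ are exactly the subsums of $(\ab(h_k))_{k<n}$.
\item The sequence $D_n(\ell)$ is nonincreasing, and $|\ell(x_n(a))|$ and $|\ell(S_n)|$ are at most $D_0(\ell)$.
\item If $i_n=\dots=i_{n+m-1}$, then $v_n=\dots=v_{n+m-1}$ and $m\,|\ell(v_n)|\leq D_n(\ell)$.
\item We have $\sum_{n\geq0}\ell(v_n)^2\leq\frac d2\,D_0(\ell)^2$. In particular, $v_n\to0$.
\item If $n$ is the least index greater than $m$ with $i_n=i_m$, then $v_n=v_m+\dots+v_{n-1}$.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{sec:series}. By (i), $\Rcal(w_*)$ is the closure of the set of subsums of $(v_n)$. By (i) and (ii),
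\begin{equation}\label{eq:max}
\max_{j\leq|u_n|}\ell(P_j)=\sum_{k<n}\ell(v_k)^+\geq\frac12\sum_{k<n}|\ell(v_k)|-\frac12D_0(\ell).
\end{equation}
The forms that are bounded on $\Rcal(w_*)$ are thus the elements of the vector space
\[
B=\Big\{\ell:\ \sum_{n}|\ell(v_n)|<\infty\Big\}.
\]
Let $V\subset\Delta_0$ be the intersection of their kernels, and let $z\mapsto\bar z$ be the quotient map $\Delta_0\to\Delta_0/V$. The dual of $\Delta_0/V$ is $B$, so the series $\sum\bar v_n$ converges absolutely. The set
\[
K=\Big\{\sum_{n\geq0}\varepsilon_n\bar v_n:\ \varepsilon\in\{0,1\}^\N\Big\}
\]
is a continuous image of $\{0,1\}^\N$, hence compact.

The next lemma is a variation on the Lévy--Steinitz theorem; see \cite{BGM16} for related density statements. The signs will be needed only in Section \ref{sec:ae}.

\begin{lemma}\label{lem:steinitz}
Let $s\in\{-1,1\}^\N$, and let $\Sigma(s)$ be the closure of the set of subsums of $(s_nv_n)$. Assume that $\sum_n\ell(s_nv_n)^+=\infty$ for every form $\ell\notin B$. Then $\Sigma(s)$ is the preimage in $\Delta_0$ of $K-\sum_{s_n=-1}\bar v_n$.
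\end{lemma}

\begin{proof}
Put $z_n=s_nv_n$. Let $Z_N$ be the convex set of all sums $\sum_{n\in I}t_nz_n$, where $I\subset[N,\infty)$ is finite and $t_n\in[0,1]$.

First, $V$ is contained in the closure of $Z_N$. Otherwise, by separation, some $v\in V$ and some form $\ell$ satisfy
\[
\ell(v)>\sup_{Z_N}\ell=\sum_{n\geq N}\ell(z_n)^+\geq0.
\]
The sum is then finite, so $\ell\in B$ and $\ell(v)=0$, a contradiction.

Second, each $z\in Z_N$ lies within $(d-1)\sup_{n\geq N}\|z_n\|$ of a subsum of $(z_n)_{n\geq N}$. Indeed, take an extreme point $t$ of the polytope $\{t\in[0,1]^I:\sum t_nz_n=z\}$. At most $d-1$ of its coordinates lie in $(0,1)$, for otherwise a linear relation between the corresponding vectors $z_n$ would let us move $t$ in two opposite directions. It suffices to replace these coordinates with $0$.

Now let $x$ be a subsum of $(z_n)$ and let $v\in V$. For $N$ larger than the indices used in $x$, the point $x+v$ lies within $(d-1)\sup_{n\geq N}\|z_n\|$ of $\Sigma(s)$. This quantity tends to $0$ by Lemma \ref{lem:series}(iv). Hence $\Sigma(s)+V=\Sigma(s)$.

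Being closed and invariant under $V$, the set $\Sigma(s)$ is the preimage of a closed subset of $\Delta_0/V$, in which the subsums of $(\bar z_n)$ are dense. This subset is therefore $\{\sum\varepsilon_n\bar z_n:\varepsilon\in\{0,1\}^\N\}$. Replacing $\varepsilon_n$ with $1-\varepsilon_n$ whenever $s_n=-1$ identifies it with $K-\sum_{s_n=-1}\bar v_n$.
\end{proof}

\begin{proposition}\label{prop:structure}
The fractal $\Rcal(w_*)$ is the preimage of $K$, and $K$ is connected.
\end{proposition}

\begin{proof}
By \eqref{eq:max}, Lemma \ref{lem:steinitz} applies with all signs equal to $1$. This gives the first assertion.

Let $K_m$ be defined like $K$, using only the indices $n\geq m$. Then $K_m=K_{m+1}\cup(\bar v_m+K_{m+1})$. These two pieces meet: with $n$ as in Lemma \ref{lem:series}(v), both contain $\bar v_n=\bar v_m+(\bar v_{m+1}+\dots+\bar v_{n-1})$. Fix $\eta>0$. For large $m$, the diameter of $K_m$ is less than $\eta$. By descending induction on $m$, any two points of $K_m$ are joined by a finite chain in $K_m$ with steps shorter than $\eta$. The compact set $K=K_0$ has this property for every $\eta$, so it is connected.
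\end{proof}

\begin{corollary}\label{cor:plane}
If the Rauzy fractal of a standard Arnoux-Rauzy word is unbounded in all directions, then it is equal to $\Delta_0$. In particular, the fractal of the word constructed in \cite{And21} is the whole plane.
\end{corollary}

\begin{proof}
The hypothesis means that $B=\{0\}$, that is, $V=\Delta_0$.
\end{proof}

We now show, without using Andrieu's theorem, that every dimension of $V$ occurs. We rely on two lemmas, which are proved in Section \ref{sec:examples}. The first is a version of \cite[Lemma 1]{And21}, valid for all $d$, with a control on the cost of the construction.

\begin{lemma}\label{lem:access}
For each $z\in\Z^d$ there is a constant $C$ with the following property. For every integer $J\geq1$, there are a finite word $i_0\cdots i_{N-1}$ and integers $\delta_k\in[-2,2]$ such that
\[
Jz=\sum_{k<N}\delta_k\,\ab(h_k),
\]
and this word is a product of at most $CJ$ powers of letters, with exponents at most $CJ$.
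\end{lemma}

\begin{lemma}\label{lem:examples}
Let $0\leq k\leq d-2$. Consider the directive sequence $W_1W_2W_3\cdots$, where $W_t$ is the following product of $k+1$ brackets:
\[
W_t=\big[1^{t^2}\,2\big]\big[1^{t^2}\,3\big]\cdots\big[1^{t^2}\,(k+1)\big]\;\big[1^{t^2}\,(k+2)(k+3)\cdots d\big].
\]
Then $\dim V=k$. Moreover, for each $\ell\notin B$ there is $c>0$ such that $\sum_{n<|W_1\cdots W_t|}|\ell(v_n)|\geq ct$ for all $t$.
\end{lemma}

\begin{proposition}\label{prop:generic}
Let $\psi:\N\to[1,\infty)$ satisfy $\psi(n)=o(L(n))$. For a residual set of directive sequences, every form $\ell\neq0$ satisfies $\limsup_n\ell(P_n)/\psi(n)=+\infty$.
\end{proposition}

\begin{proof}
Replacing $\psi(n)$ with $\max_{j\leq n}\psi(j)$, we may assume that $\psi$ is nondecreasing. For $a\in A$ and $r\in\N$, let $U_{a,r}$ be the set of directive sequences for which there are integers $N$ and $J\geq r\,\psi(|u_N|)$, and integers $\delta_k\in[-2,2]$, with
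\begin{equation}\label{eq:U}
Je_a=\sum_{k<N}\delta_k\,\ab(h_k).
\end{equation}
This condition involves only $i_0\cdots i_{N-1}$, so $U_{a,r}$ is open in $\Dcal$.

To see that it is dense, take a finite word $p=i_0\cdots i_{m-1}$ and put $M=M_{i_{m-1}}\cdots M_{i_0}$. Apply Lemma \ref{lem:access} to $z=e_aM^{-1}$ and to a large $J$, and append the resulting word to $p$. Multiplying the identity of the lemma by $M$, we obtain \eqref{eq:U}, with $\delta_k=0$ for $k<m$. By \eqref{eq:length}, $\log|u_N|\leq C'J\log J$, where $C'$ does not depend on $J$. Since $L(e^{C'J\log J})=O(J)$, we get $\psi(|u_N|)=o(J)$. For $J$ large, every directive sequence beginning with the extended word thus belongs to $U_{a,r}$.

Consider a sequence in the residual set $\bigcap_{a,r}U_{a,r}$, and a form $\ell\neq0$. Choose $a$ such that $c=|\ell(\pi(e_a))|/4$ is positive. For each $r$, \eqref{eq:U} gives $\sum_{k<N}|\ell(v_k)|\geq2cJ$. By \eqref{eq:max}, some $j\leq|u_N|$ satisfies $\ell(P_j)\geq cr\,\psi(|u_N|)-D_0(\ell)/2$. For large $r$, this implies $\ell(P_j)/\psi(j)\geq cr-D_0(\ell)/2$.
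\end{proof}

\begin{proof}[Proof of Theorem 1$'$]
The description of the fractal is Proposition \ref{prop:structure}. Lemma \ref{lem:examples} realizes the dimensions $0,\dots,d-2$. Proposition \ref{prop:generic} with $\psi=1$, together with Corollary \ref{cor:plane}, gives $\Rcal(w_*)=\Delta_0$ on a residual, hence nonempty, set.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $d=3$ in Theorem 1$'$. The cases $\dim V=0$ and $\dim V=2$ give a compact connected set and the plane. If $\dim V=1$, then $K$ is a compact connected subset of a line, hence a segment. It is not a point, because $P_0=0$ and the vectors $P_{n+1}-P_n$ span $\Delta_0$. Its preimage is a closed strip.
\end{proof}

For instance, the directive sequence $\prod_{t\geq1}(1^{t^2}\,2\,1^{t^2}\,3)$ gives a strip.

\section{Proof of Lemma \ref{lem:series}}\label{sec:series}

Assertion (i) is a form of Justin's formula for palindromic prefixes \cite{JP02}, and of the prefix decomposition used in \cite{DHS13}. The monotonicity in (ii) appears in \cite{And21} for $d=3$, and is close to the norm estimates of \cite{AD15}. We give all the arguments.

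\medskip\noindent\emph{Proof of (i).}
Write $u\preceq u'$ when $u$ is a prefix of $u'$. We claim that, for all $n$ and $a$,
\begin{equation}\label{eq:prefix}
u_n\preceq g_n(a)\,u_n\qquad\text{and}\qquad|g_n(a)|\leq|u_n|+1.
\end{equation}
This is clear for $n=0$. Assume it for $n$. Then $u_n\preceq h_nu_n=u_{n+1}$, and hence $u_n\preceq g_n(a)u_n\preceq g_n(a)u_{n+1}$. Multiplying these two relations on the left by $h_n$ and using \eqref{eq:rec}, we get $u_{n+1}\preceq g_{n+1}(a)u_{n+1}$, for $a=i_n$ and for $a\neq i_n$ respectively. Also $|g_{n+1}(a)|\leq|h_n|+|u_n|+1=|u_{n+1}|+1$. This proves the claim.

By \eqref{eq:prefix}, the proper prefixes of $g_n(a)$ are prefixes of $u_n$. Iterating \eqref{eq:prefix} gives $u_n\preceq g_n(a_1)\cdots g_n(a_r)u_n$ for all letters $a_1,\dots,a_r$, so $u_n\preceq w_*$.

Finally, $u_n$ is both a prefix and a suffix of $u_{n+1}=h_nu_n$, and $|h_n|\leq|u_n|+1$. The prefixes of $u_{n+1}$ are therefore exactly the words $p$ and $h_np$ with $p\preceq u_n$. The description by subsums follows by induction.

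\medskip\noindent\emph{Proof of (ii) and (iii).}
Put $y_n(a)=x_n(a)-S_n$. By \eqref{eq:rec},
\begin{equation}\label{eq:y}
y_{n+1}(a)=y_n(a)\quad\text{for }a\neq i_n,\qquad y_{n+1}(i_n)=y_n(i_n)-v_n=-S_n.
\end{equation}
Let $\Tcal_n$ be the convex hull of the points $y_n(a)$, so that $\ell(\Tcal_n)$ is an interval of length $D_n(\ell)$. By \eqref{eq:bary}, $-S_n\in\Tcal_n$. Hence $\Tcal_{n+1}\subset\Tcal_n$, and $D_n(\ell)$ is nonincreasing. Both $x_n(a)=y_n(a)-(-S_n)$ and $S_n=(-S_0)-(-S_n)$ are differences of two points of $\Tcal_0$, which proves (ii).

If $i_n=\dots=i_{n+m-1}$, then $h_n=\dots=h_{n+m-1}$ by \eqref{eq:rec}. So $mv_n=y_n(i_n)-y_{n+m}(i_n)$ is a difference of two points of $\Tcal_n$, which proves (iii).

\medskip\noindent\emph{Proof of (iv).}
For $\xi\in\R^d$, let
\[
Q(\xi)=\sum_a\xi_a^2-\frac1{d-1}\Big(\sum_a\xi_a\Big)^2.
\]
For $d=3$, this is half the quadratic form of \cite[Section 2]{DHS20}. Let $\xi^{(n)}=(\ell(x_n(a)))_{a\in A}$, let $\tau$ be the sum of its entries, and let $\alpha=\ell(v_n)$ be its $i_n$-th entry. We pass from $\xi^{(n)}$ to $\xi^{(n+1)}$ by adding $\alpha$ to the $d-1$ other entries. The sum of squares increases by $2\alpha(\tau-\alpha)+(d-1)\alpha^2$, while $\tau^2/(d-1)$ increases by $2\alpha\tau+(d-1)\alpha^2$. Thus
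\[
Q(\xi^{(n+1)})=Q(\xi^{(n)})-2\,\ell(v_n)^2.
\]
By \eqref{eq:bary}, at most $d-1$ entries of $\xi^{(n)}$ are positive and at most $d-1$ are negative. So $|\tau|$ is bounded by the sum of the absolute values of $d-1$ entries, and the Cauchy--Schwarz inequality gives $Q(\xi^{(n)})\geq0$. Therefore $2\sum_n\ell(v_n)^2\leq Q(\xi^{(0)})\leq d\,D_0(\ell)^2$.

\medskip\noindent\emph{Proof of (v).}
By \eqref{eq:rec}, $h_n=g_n(i_m)=h_{n-1}\cdots h_{m+1}h_m$. \qed

\section{Proofs of Lemmas \ref{lem:access} and \ref{lem:examples}}\label{sec:examples}

The moves used in the first proof are the edges of Andrieu's graph on $\Z^3$ \cite{And21}, reversed and written for $d$ letters.

\begin{proof}[Proof of Lemma \ref{lem:access}]
For $y\in\Z^d$, put $r_i(y)=\sum_{j\neq i}y_j$. For $i\in A$ and an integer $\delta\in[-2,2]$, the \emph{move} $(i,\delta)$ replaces $y_i$ with $y_i-r_i(y)-\delta$ and leaves the other entries unchanged. The new vector $y'$ satisfies $y=y'M_i+\delta e_i$. Hence, if the successive moves $(i_0,\delta_0),\dots,(i_{N-1},\delta_{N-1})$ send $Jz$ to $0$, then
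\[
Jz=\sum_{k<N}\delta_k\,e_{i_k}M_{i_{k-1}}\cdots M_{i_0}=\sum_{k<N}\delta_k\,\ab(h_k).
\]
We construct such moves in two steps.

\emph{Step 1.} The move $(i,0)$ fixes $r_i$ and subtracts it from each $r_j$ with $j\neq i$. If no $r_i(z)$ vanishes, then two of these integers have the same sign, since $d\geq3$. Running the subtractive Euclidean algorithm on these two, we reach a vector $z'$ with $r_i(z')=0$ for some $i$. The moves used are linear, so they also send $Jz$ to $Jz'$, and their number does not depend on $J$.

\emph{Step 2.} Call an index $i$ \emph{free} for $y$ if $|r_i(y)|\leq1$. In that case the moves $(i,-r_i(y)\mp1)$ are allowed. They add $\pm1$ to $y_i$ and do not change $r_i$. We can therefore give $y_i$ any integer value $t$, using $|t-y_i|$ moves with the letter $i$.

Let $i$ be free for $y$, and let $\nu=\sum_{j\neq i}|y_j|$. If $\nu=0$, we set $y_i$ to $0$ and stop. Otherwise, there is $j\neq i$ such that $y_j\neq0$ and $y_j\,r_i(y)\geq0$. We set $y_i$ to $y_j-\sgn(y_j)$. The new vector $y'$ satisfies
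\[
r_j(y')=r_i(y)-\sgn(y_j)\in\{-1,0,1\},\qquad\sum_{l\neq j}|y'_l|=\nu-1,\qquad\|y'\|_\infty\leq\|y\|_\infty.
\]
So $j$ is free for $y'$, and we repeat the operation with $j$ in place of $i$. Starting from $Jz'$, we reach $0$ after at most $J\|z'\|_1+1$ powers of letters, with exponents at most $2J\|z'\|_\infty$.
\end{proof}

Long powers whose exponents have summable reciprocals were used in \cite{CFM08} to obtain weak mixing. For $d=3$ and $k=0$, the sequence of Lemma \ref{lem:examples} is one of the balanced examples of \cite{BCS13}.

\begin{proof}[Proof of Lemma \ref{lem:examples}]
Let $E=\R^d/\R(1,\dots,1)$, with the norm $\|\xi\|=\max_a\xi_a-\min_a\xi_a$. For each $n$, the map $\ell\mapsto(\ell(y_n(a)))_{a\in A}$ is an isomorphism from the space of forms onto $E$. Indeed, both spaces have dimension $d-1$; and if $\ell(y_n(a))$ does not depend on $a$, then \eqref{eq:bary} shows that $\ell$ vanishes on the vectors $x_n(a)$, which span $\Delta_0$.

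Let $\xi_t\in E$ be the image of $\ell$ for $n=|W_1\cdots W_{t-1}|$, so that $\|\xi_t\|=D_n(\ell)$. Then $\xi_{t+1}=G_t\xi_t$, for an automorphism $G_t$ of $E$ that does not depend on $\ell$.

\emph{Step 1: the maps $G_t$ converge quickly.} Consider a bracket $1^{t^2}c_1\cdots c_r$ of $W_t$, and let $n$ be the position of $c_1$ in the directive sequence. Denote by $\eta(a)$ and $\eta'(a)$ the values of $\ell(y(a))$ just before and just after this bracket, and put $\zeta_j=-\ell(S_{n+j})$. By \eqref{eq:y}, only the entries $1,c_1,\dots,c_r$ change, and
\[
\eta'(c_j)=\zeta_{j-1},\qquad\zeta_j=2\zeta_{j-1}-\eta(c_j),\qquad\eta'(1)=\zeta_0+\ell(v_{n-1})=\zeta_r+\ell(v_{n+r}).
\]
The second relation gives, for $1\leq j\leq r$,
\begin{equation}\label{eq:zeta}
\zeta_{j-1}=2^{j-1-r}\zeta_r+\sum_{l=j}^r2^{j-1-l}\eta(c_l),
\end{equation}
which is a convex combination. Write $\approx$ for equality up to $O(\|\xi_t\|/t^2)$. Each of the positions $n-1$ and $n+r$ belongs to a power of $1$ with exponent at least $t^2$. By Lemma \ref{lem:series}(ii) and (iii), $\eta'(1)\approx\zeta_0\approx\zeta_r$. Taking $j=1$ in \eqref{eq:zeta}, we find
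\[
\zeta_r\approx\frac1{1-2^{-r}}\sum_{l=1}^r2^{-l}\eta(c_l).
\]
Substituting this in \eqref{eq:zeta}, we see that each of $\eta'(1),\eta'(c_1),\dots,\eta'(c_r)$ is $\approx$ a convex combination of $\eta(c_1),\dots,\eta(c_r)$, with positive coefficients independent of $t$. For $r=1$, this says that $\eta'(c_1)\approx\eta(c_1)$.

Composing the $k+1$ brackets, we get $G_t=G+O(t^{-2})$, where $G$ is induced by a fixed stochastic matrix of the following shape. Its rows $2,\dots,k+1$ are those of the identity. Its other rows are positive in the columns $k+2,\dots,d$ and zero elsewhere. By the Perron--Frobenius theorem, the powers of this matrix converge to a projection of rank $k+1$, which fixes $(1,\dots,1)$. Hence $E=E'\oplus E''$, where $\dim E'=k$, the map $G$ is the identity on $E'$, and $G$ preserves $E''$ with spectral radius less than $1$ there.

\emph{Step 2: behaviour of $\xi_t$.} Write $\xi=\xi'+\xi''$ in this decomposition. Choose a norm on $E$ such that $|\xi|=\max(|\xi'|,|\xi''|)$ and $|G\xi''|\leq\theta|\xi''|$ for some $\theta<1$. Since $|G_t-G|=O(t^{-2})$, we have $|\xi_{t'}|=O(|\xi_t|)$ uniformly for $t'\geq t$. Therefore $\xi'_t$ converges to a limit $\Lambda(\ell)\in E'$, which is linear in $\ell$, and
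\[
|\Lambda(\ell)-\xi'_t|\leq C\,|\xi_t|/t
\]
for a constant $C$ independent of $\ell$ and $t$.

Fix $t>C$. The forms for which $\xi_t\in E'$ make up a space of dimension $k$, on which $\Lambda$ is injective. So $\Lambda$ has rank $k$. If $\Lambda(\ell)\neq0$, then $\|\xi_t\|$ is bounded away from $0$. If $\Lambda(\ell)=0$, then $|\xi_t|=|\xi''_t|$ for all $t>C$. In that case $|\xi_{t+1}|\leq(\theta+O(t^{-2}))\,|\xi_t|$, and $\xi_t$ tends to $0$ exponentially.

\emph{Step 3: conclusion.} Let $\rho_t$ be the sum of $|\ell(v_n)|$ over the positions $n$ of $W_t$. This word is a product of at most $2d$ powers of letters, so $\rho_t\leq2d\,\|\xi_t\|$ by Lemma \ref{lem:series}(ii) and (iii). Every letter occurs in $W_t$, so by \eqref{eq:y} each entry of $\xi_{t+1}$ is equal to $-\ell(S_n)$ for some position $n$ of $W_t$. Hence $\rho_t\geq\|\xi_{t+1}\|$.

It follows that $B=\ker\Lambda$, so that $\dim V=k$, and that $\inf_t\rho_t>0$ when $\ell\notin B$.
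\end{proof}

\section{The discrepancy is $O(\log n/\log\log n)$}

\begin{proof}[Proof of Theorem 2]
(a) Let $\ell$ be one of the $d$ coordinate forms. Since $x_0(a)=e_a-f$, we have $D_0(\ell)=1$. Cut the directive sequence into maximal powers of letters, with exponents $m_0,m_1,\dots$. Along the $j$-th power, $|h_k|$ and $|\ell(v_k)|$ have constant values $q_j$ and $\varepsilon_j$. By Lemma \ref{lem:series},
\[
m_j\varepsilon_j\leq1\qquad\text{and}\qquad\sum_jm_j\varepsilon_j^2\leq d/2.
\]
By \eqref{eq:rec}, each block $g_{k+1}(a)$ begins with $h_k$. Moreover, if the $j$-th power starts at position $k$, then $g_{k+m_j}(a)=h_k^{m_j}g_k(a)$ for $a\neq i_k$. Thus $q_{j+1}\geq m_jq_j+q_{j-1}$, with $q_{-1}=q_0=1$. In particular, $q_j\geq m_0\cdots m_{j-1}$ and $q_{j+1}\geq2q_{j-1}$.

Let $u$ be a factor of length $n\geq3$, and let $J$ be the least index with $q_J\geq n$. Since $q_{J-1}<n$, we have $J=O(\log n)$ and $m_0\cdots m_{J-2}<n$. Put $N=m_0+\dots+m_J$. All the blocks $g_N(a)$ have length at least $n$, so an occurrence of $u$ in $w_*$ meets at most two of them. Hence there are proper prefixes $p$ and $p'$ of such blocks with $pu=p'$ or $pu=g_N(a)p'$ for some $a$. By Lemma \ref{lem:series}(i), $\ab(p)$ and $\ab(p')$ are subsums of $(\ab(h_k))_{k<N}$. With Lemma \ref{lem:series}(ii), this gives
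\[
|\ell(\pi(\ab(u)))|\leq1+\sum_{j\leq J}m_j\varepsilon_j.
\]
Put $m=\sqrt{\log n}$. At most $2+\log n/\log m=2+2L(n)$ indices $j\leq J$ satisfy $m_j>m$, and each of them contributes at most $1$. By the Cauchy--Schwarz inequality, the other indices contribute at most $\big((J+1)\,m\,d/2\big)^{1/2}$ in total. Therefore
\[
\|\pi(\ab(u))\|_\infty\leq2L(n)+O\big((\log n)^{3/4}\big),
\]
with an implied constant that depends only on $d$.

(b) Take the sequence of Lemma \ref{lem:examples} with $k=1$, and a form $\ell\notin B$. For $N=|W_1\cdots W_t|$ and $t\geq2$, \eqref{eq:length} gives $\log|u_N|\leq Ct\log t$ for some constant $C\geq1$. Given a large $n$, take $t=\lfloor L(n)/C\rfloor$. Then $|u_N|\leq n$. By \eqref{eq:max} and Lemma \ref{lem:examples}, $\max_{j\leq n}\ell(P_j)\geq\frac12(ct-D_0(\ell))$, which proves (b).

(c) This is Proposition \ref{prop:generic}.
\end{proof}

\section{Almost every word has the fractal of the standard word, up to translation}\label{sec:ae}

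Fix a directive sequence. Let $X\subset A^\Z$ be the set of two-sided words whose factors are factors of $w_*$, and let $T$ be the shift. The words directed by our sequence are the right halves $\omega^+=\omega_{[0,\infty)}$ of the words $\omega\in X$.

The system $(X,T)$ has a unique invariant probability measure $\mu$. This known fact can be recovered as follows. By Theorem 2(a), applied to $i_ni_{n+1}\cdots$, the blocks $g_n(a)$ occur with uniform frequencies in the decomposition of $w_*$. The occurrences of a given word $u$ that are not contained in a single block have density at most $|u|/\min_a|g_n(a)|$, which tends to $0$. So every word has a uniform frequency.

For $\omega\in X$, put $\Phi_m(\omega)=\ab(\omega_{[0,m)})$ if $m\geq0$, and $\Phi_m(\omega)=-\ab(\omega_{[m,0)})$ if $m<0$. For $s\in\{-1,1\}^\N$, put
\[
\alpha_n=\sum_{k<n,\ s_k=-1}|h_k|,\qquad\beta_n=\sum_{k<n,\ s_k=1}|h_k|.
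\]
We call $s$ a \emph{sign sequence} of $\omega$ if $\omega_{[-\alpha_n,\beta_n)}=u_n$ for all $n$. These signs play the role of the spins of Justin and Pirillo \cite{JP02}.

\begin{lemma}\label{lem:signs}
Every $\omega\in X$ has a sign sequence, and every $s\in\{-1,1\}^\N$ is a sign sequence of some $\omega\in X$. Let $s$ be a sign sequence of $\omega$. If $s$ contains infinitely many $1$, then $\Rcal(\omega^+)=\Sigma(s)$. If it contains infinitely many $-1$, then $\Sigma(s)$ is the closure of $\{\pi(\Phi_m(\omega)):m\leq0\}$.
\end{lemma}

\begin{proof}
Fix $N$. The word $\omega_{[-|u_N|,|u_N|)}$ occurs in some $u_n$ with $n>N$; mark the centre of this occurrence. Since $|h_{n-1}|\leq|u_{n-1}|+1$, the mark lies in the prefix $u_{n-1}$ or in the suffix $u_{n-1}$ of $u_n$, endpoints included. Choose such an occurrence, and set $s_{n-1}=1$ if it is the prefix and $s_{n-1}=-1$ if it is the suffix. Continue inside it, down to $u_0$. The chosen occurrence of $u_k$ extends $\alpha_k$ letters to the left of the mark and $\beta_k$ letters to its right. Hence $\omega_{[-\alpha_k,\beta_k)}=u_k$ for all $k\leq N$. By compactness of $\{-1,1\}^\N$, the word $\omega$ has a sign sequence.

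Conversely, given $s$, the words $u_n$ placed on the intervals $[-\alpha_n,\beta_n)$ extend one another. By compactness of $X$, some $\omega\in X$ agrees with all of them.

By Lemma \ref{lem:series}(i), the prefix of length $\alpha_n$ of $u_n$ has abelianization $\sum_{k<n,\,s_k=-1}\ab(h_k)$. Subtracting this vector from all the abelianized prefixes of $u_n$, we see that the vectors $\Phi_m(\omega)$ with $-\alpha_n\leq m\leq\beta_n$ are exactly the subsums of $(s_k\,\ab(h_k))_{k<n}$.

Suppose that $s$ contains infinitely many $1$. Then $\beta_n\to\infty$, so $\Rcal(\omega^+)\subset\Sigma(s)$. In the other direction, take a subsum of $(s_k\,\ab(h_k))$ and add $\ab(h_l)$ to it, where $l$ is large and $s_l=1$. The result is a vector $\Phi_m(\omega)$, and $m$, which is the sum of its entries, is positive. The projection has changed by $v_l$, which tends to $0$. So $\Sigma(s)\subset\Rcal(\omega^+)$. The last assertion is symmetric.
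\end{proof}

\begin{proof}[Proof of Theorem 1$''$]
If a sign sequence of $\omega$ is eventually equal to $-1$, then $\omega_{(-\infty,\beta)}=\cdots h_2h_1h_0$ for some $\beta\geq0$. If it is eventually equal to $1$, then $\omega_{[-\alpha,\infty)}=w_*$ for some $\alpha\geq0$. By aperiodicity, each of these equalities holds for at most one position in a given $\omega$. This has two consequences. First, every $\omega$ has a shift $T^j\omega$, with $j\geq0$, whose sign sequences contain infinitely many $1$. Second, the words with an eventually constant sign sequence form a $\mu$-null set, because the sets obtained by prescribing the position are pairwise disjoint shifts of one another.

(a) Suppose that $\Rcal(\omega^+)$ is contained in no half-space. Take $j$ as above, and a sign sequence $s$ of $T^j\omega$. By Lemma \ref{lem:signs}, $\Rcal(\omega^+)$ is the union of a finite set and a translate of $\Sigma(s)$. Hence $\sum_n\ell(s_nv_n)^+=\sup_{\Sigma(s)}\ell=\infty$ for every form $\ell\neq0$. So $B=\{0\}$, and Lemma \ref{lem:steinitz} gives $\Sigma(s)=\Delta_0$.

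It remains to find a word whose fractal lies in a half-space. If $B\neq\{0\}$, the word $w_*$ will do. Otherwise, take any $\ell\neq0$. The series $\sum\ell(v_n)$ has bounded partial sums and does not converge absolutely, so it has infinitely many negative terms. Set $s_n=1$ if $\ell(v_n)\leq0$, and $s_n=-1$ otherwise. By Lemma \ref{lem:signs}, $\Sigma(s)$ is the fractal of some word, and $\ell\leq0$ on it.

(b) Let $\iota\omega$ be the reversed word, $(\iota\omega)_n=\omega_{-1-n}$. The map $\iota$ preserves $X$ and conjugates $T$ to $T^{-1}$, so it preserves $\mu$, by uniqueness. Since $\Phi_m(\iota\omega)=-\Phi_{-m}(\omega)$, Lemma \ref{lem:signs} shows that, for almost every $\omega$ and any sign sequence $s$ of $\omega$,
\begin{equation}\label{eq:sym}
\Rcal(\omega^+)=\Sigma(s)\qquad\text{and}\qquad\Rcal((\iota\omega)^+)=-\Sigma(s).
\end{equation}

Let $\Gamma(\omega)$ be the convex cone of forms that are bounded above on $\Rcal(\omega^+)$. We have $\Gamma(T\omega)=\Gamma(\omega)$. For a closed ball $U$ in the space of forms, the set of $\omega$ such that $\Gamma(\omega)$ meets $U$ is the union over $C\in\N$ of the closed sets
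\[
\{\omega:\ \exists\,\ell\in U,\ \forall m\geq0,\ \ell(\pi(\Phi_m(\omega)))\leq C\}.
\]
It is thus measurable and invariant, and has measure $0$ or $1$ by ergodicity. Letting $U$ range over the balls with rational centre and radius, we deduce that the closure of $\Gamma(\omega)$ is almost everywhere equal to a fixed closed convex cone $\Gamma$.

Let $\ell$ belong to the relative interior of $\Gamma$. A convex set in finite dimension contains the relative interior of its closure, so $\ell\in\Gamma(\omega)\cap\Gamma(\iota\omega)$ for almost every $\omega$. By \eqref{eq:sym}, $\ell$ is bounded above and below on some $\Sigma(s)$, which means that $\ell\in B$. Since $B$ is closed, $\Gamma\subset B$.

For almost every $\omega$, we therefore have $\sum_n\ell(s_nv_n)^+=\infty$ for all $\ell\notin B$. By Lemma \ref{lem:steinitz} and Proposition \ref{prop:structure}, $\Rcal(\omega^+)=\Sigma(s)$ is a translate of $\Rcal(w_*)$.
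\end{proof}

\end{document}
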